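# Kapranov modules of a Lie pair from a single conjugation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Laurent-Gengoux, Stiénon and Xu that the quotient $L/A$ of a real or complex Lie pair is canonically a Kapranov module. We pull the pair back to the total space of $L/A$ and move the subalgebroid by the formal time-one flow of a spray. The result is a subalgebroid complementary to the vertical vector fields, that is, a flat connection. The whole theorem is read off from this connection.

## 1. Statement and context

### Notation

Let $\Bbbk=\mathbb R$ or $\mathbb C$, and $R=C^\infty(M,\Bbbk)$. Let $L\to M$ be a Lie algebroid over $\Bbbk$ with anchor $\rho$, let $A\to M$ be a Lie subalgebroid, and let $q:L\to B=L/A$ be the projection. We write $a$ for sections of $A$, $b$ for sections of $B$, and $l,m$ for sections of $L$. An *action* is a flat connection.

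The algebroid $A$ acts on $B$ by the Bott connection $\nabla_a(ql)=q[a,l]$. If an $L$-connection $\nabla$ on $B$ extends this action and has curvature $K^\nabla$, its *Atiyah cocycle* is $(a;ql,b)\mapsto K^\nabla(a,l)b$. The Atiyah class is the class of any such cocycle [4].

Let $\mathcal O=\prod_{k\ge0}\Gamma(S^kB^*)$ be the algebra of formal functions of a fibre variable $x\in B$. Derivations of $\mathcal O$ are taken to be $\Bbbk$-linear and continuous for the degree filtration. The $R$-linear ones form the space $V=\mathcal O\otimes_R\Gamma(B)$ of formal vertical vector fields. We write $\partial_b\in V$ for the constant field $b$.

An $L$-connection on $B$ induces derivations $\nabla_l$ of $\mathcal O$. Evaluating on linear functions gives
$$[\nabla_l,\partial_b]=\partial_{\nabla_lb},\qquad [\nabla_l,\nabla_m]-\nabla_{[l,m]}=-\big(x\mapsto K^\nabla(l,m)x\big).\tag{1}$$

The symmetric coalgebra $C=\bigoplus_k\Gamma(S^kB)$ is the continuous $R$-dual of $\mathcal O$ under the pairing $\langle b_1\cdots b_k,f\rangle=(\partial_{b_1}\cdots\partial_{b_k}f)(0)$. An action $D$ on $\mathcal O$ by derivations transposes to an action on $C$ by coderivations:
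$$\langle l\cdot c,f\rangle=\rho(l)\langle c,f\rangle-\langle c,D_lf\rangle.\tag{2}$$

A *Kapranov module structure* on the $A$-module $B$ is an action of $A$ on $\mathcal O$ of the form
$$D_a=\nabla_a+\sum_{k\ge2}r_k(a),\qquad r_k(a)=\Big(x\mapsto \tfrac1{k!}\boldsymbol R_k(a;x,\dots,x)\Big)\in V,\tag{3}$$
where $\nabla_a$ is the Bott connection and the $\boldsymbol R_k:S^kB\to A^*\otimes B$ are bundle maps. This is the description $D=d_A+\boldsymbol R$ of [1], and flatness is the Maurer–Cartan equation. We derive the associated $L_\infty[1]$ algebra in §4.4. Two structures are *isomorphic* if an $R$-coalgebra automorphism of $C$ intertwines their transposed actions.

**Theorem** ([1, Theorem 3.1]). *Each splitting $j:B\to L$ of $q$, together with an $L$-connection $\nabla$ on $B$, determines a Kapranov module structure on $B$ with the following properties.*

**(a)** *$\boldsymbol R_2$ is a cocycle representing the Atiyah class.*

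**(b)** *Up to isomorphism, the structure is independent of $j$ and $\nabla$. More precisely, the coalgebra $C$ with its $A$-action is isomorphic to $\mathcal U(L)/\mathcal U(L)\Gamma(A)$.*

**(c)** *Suppose that $L=A\bowtie B$ is a matched pair, $j$ is the inclusion, and $\nabla$ restricts to a flat torsion-free $B$-connection on $B$. Then $\boldsymbol R_{k+1}=\partial^\nabla\boldsymbol R_k$ for all $k\geq 2$, where*
$$(\partial^\nabla\boldsymbol R_k)(a;b,\dots)=\big(\nabla_b(\boldsymbol R_k(a))\big)(\dots)-\boldsymbol R_k(\mathrm{pr}_A[b,a];\dots).$$

### Previous results

Kapranov [5] treated Kähler manifolds. Chen, Stiénon and Xu [4] obtained a homotopy Leibniz algebra for every Lie pair, and an $L_\infty$ algebra in the situation of (c). I know three routes to the general theorem.

1. **The PBW map.** The note [1] sketches a proof using an exponential map on a quotient of local or formal groupoids. The complete treatment [2] defines a Poincaré–Birkhoff–Witt (PBW) map recursively, proves that it is an isomorphism of coalgebras, and computes the transported action.
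2. **Fedosov iteration.** Stiénon and Xu [3] construct a flat $L$-connection on $\mathcal O$ from a torsion-free connection. They solve a nonlinear recursion using a Koszul homotopy, and then prove that the solution is flat.
3. **Jets.** Given the PBW theorem for Lie algebroids [6] and its consequence for pairs (see [7]), one can choose formal coordinates on the algebra dual to $\mathcal U(L)/\mathcal U(L)\Gamma(A)$. Here the quoted PBW theorem carries the difficulty.

### What is new

The contribution is the proof. We obtain the flat connection from the closed formula (7) below. Its flatness requires no computation, because an automorphism of a Lie algebra sends subalgebras to subalgebras.

The argument uses no groupoid, PBW theorem, Koszul complex or nonlinear recursion, and the initial connection is arbitrary. The real and complex cases are treated together. The PBW theorem for Lie pairs comes out as a by-product in §4.2.

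Several ingredients are borrowed. The pull-back algebroid is due to Higgins and Mackenzie [8]. Sprays and the vertical endomorphism on it appear in Martínez [9]. Spray flows are used for local integration in [10]. Seeking a flat connection with leading term $-\partial$ is Fedosov's idea, applied to Lie pairs in [3]. Deducing PBW from an action on a symmetric algebra is classical. Everything we need about these objects is proved below. The attributions and the comparison with earlier work are from memory, without a literature search.

## 2. The pull-back of $L$ to $B$

Let $\mathfrak g$ be the $\mathcal O$-module of pairs
$$u=\Big(\sum f_\alpha\otimes l_\alpha,\;X\Big),$$
where the first entry lies in $\mathcal O\otimes_R\Gamma(L)$ and $X$ is a derivation of $\mathcal O$ with $X|_R=\sum f_\alpha\,\rho(l_\alpha)$. Write $u(f)=X(f)$. For $u'=(\sum g_\beta\otimes m_\beta,Y)$, put
$$[u,u']=\Big(\sum f_\alpha g_\beta\otimes[l_\alpha,m_\beta]+\sum X(g_\beta)\otimes m_\beta-\sum Y(f_\alpha)\otimes l_\alpha,\;[X,Y]\Big).\tag{4}$$
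The conditions on $X|_R$ and $Y|_R$ make this independent of how the tensors are written. The result lies in $\mathfrak g$ because $\rho$ preserves brackets.

The pairs with first entry $0$ form $V$. The connection $\nabla$ gives lifts $\hat l=(1\otimes l,\nabla_l)$, and hence a decomposition
$$\mathfrak g\cong(\mathcal O\otimes_R\Gamma(L))\oplus V.$$

The bracket is skew, is the commutator on second entries, and satisfies $[u,fu']=u(f)u'+f[u,u']$. Its Jacobiator is therefore $\mathcal O$-trilinear. The pairs of the form $(1\otimes l,X)$ generate $\mathfrak g$ over $\mathcal O$, and on them (4) is the entrywise bracket. So the Jacobiator vanishes and $\mathfrak g$ is a Lie algebra.

Give $\Gamma(S^kB^*)$ weight $k$, the lifts $\hat l$ weight $0$, and the fields $\partial_b$ weight $-1$. An element of weight $w$ raises degrees in $\mathcal O$ by $w$. The bracket adds weights, and $\mathfrak g$ is the product of its components of weights $w\ge-1$. Consequently, any power series in an operator that raises weight converges.

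## 3. The flat connection

Choose finitely many $e_i\in\Gamma(B)$ and $x^i\in\Gamma(B^*)$ with $\sum x^i\otimes e_i=\mathrm{id}_B$. Define
$$Z=\sum_i x^i\,\widehat{je_i}\in\mathfrak g,\qquad Nu=[u,Z],\qquad \theta\Big(\sum f_\alpha\otimes l_\alpha,X\Big)=\sum f_\alpha\,\partial_{ql_\alpha}\in V.$$
The *spray* $Z$ depends only on $j$ and $\nabla$. The operator $N$ is a derivation of the Lie algebra $\mathfrak g$ and raises weight by one. The map $\theta$ is $\mathcal O$-linear and lowers weight by one.

For $v\in V$, the first entry of $Nv$ is $\sum v(x^i)\otimes je_i$. Hence
$$\theta v=0,\qquad \theta Nv=v\qquad(v\in V).\tag{5}$$

**Lemma.** *The space $H=\ker(\theta e^N)$ is a Lie subalgebra and an $\mathcal O$-submodule of $\mathfrak g$, and $\mathfrak g=H\oplus V$.*

*Proof.* The kernel of $\theta$ consists of the pairs whose first entry lies in $\mathcal O\otimes_R\Gamma(A)$. By (4) it is a subalgebra, since $A$ is a subalgebroid. As $e^N$ is a Lie algebra automorphism, $H=e^{-N}(\ker\theta)$ is a subalgebra too.

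From $N(fu)=fNu-Z(f)u$ we get $e^N(fu)=e^{-Z}(f)\,e^Nu$. So $H$ is a submodule.

By (5), the restriction of $\theta e^N:\mathfrak g\to V$ to $V$ is
$$T=\mathrm{id}_V+\sum_{n\ge2}\frac{\theta N^n}{n!}\Big|_V.\tag{6}$$
The sum raises weight, so $T$ is invertible by the geometric series. Hence $\mathfrak g=H\oplus V$. ∎

By the Lemma, for each $l$ there is exactly one element of $H$ of the form $(1\otimes l,D_l)$. Explicitly,
$$\boxed{\,D_l=\nabla_l-T^{-1}\theta e^N\,\hat l\,}\tag{7}$$
Since $H$ is a submodule, uniqueness shows that $l\mapsto D_l$ is $R$-linear. Since $H$ is a subalgebra and such pairs are bracketed entrywise, uniqueness also gives
$$[D_l,D_m]=D_{[l,m]}.\tag{8}$$
Thus $D$ is an action of $L$ on $\mathcal O$ by derivations.

The weight $-1$ part of (7) is $-\theta\hat l=-\partial_{ql}$. The weight $0$ part is $\nabla_l$ plus a linear vertical field, so it comes from an $L$-connection $\nabla'$ on $B$. Therefore
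$$D_l=-\partial_{ql}+\nabla'_l+\sum_{k\ge2}r_k(l),\tag{9}$$
where $r_k(l)\in V$ has polynomial degree $k$, hence weight $k-1$, and is $R$-linear in $l$.

## 4. Proof of the theorem

### 4.1. Existence and part (a)

Insert (9) into $[D_a,D_l]=D_{[a,l]}$, and use $qa=0$ and (1).

In weight $-1$ we obtain $\nabla'_a(ql)=q[a,l]$. So $\nabla'$ extends the Bott connection, and the restriction of $D$ to $A$ has the form (3). This is the Kapranov module structure.

In weight $0$ we obtain
$$[\nabla'_a,\nabla'_l]+[\partial_{ql},r_2(a)]=\nabla'_{[a,l]}.$$
The field $[\partial_{ql},r_2(a)]$ is $x\mapsto\boldsymbol R_2(a;ql,x)$. By (1),
$$\boldsymbol R_2(a;ql,b)=K^{\nabla'}(a,l)\,b.$$
So $\boldsymbol R_2$ is the Atiyah cocycle of $\nabla'$. This proves (a).

### 4.2. Part (b)

Let $Q=\mathcal U(L)/\mathcal U(L)\Gamma(A)$. Left $\mathcal U(L)$-modules are the same as $R$-modules with an $L$-action. A module map out of $Q$ is specified by the image of $1$, which may be any element killed by $A$. The standard comultiplication $Q\to Q\otimes_RQ$ and counit $Q\to R$ are the module maps with $1\mapsto1\otimes1$ and $1\mapsto1$.

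Let $L$ act on $C$ by (2). By (9),
$$a\cdot1=0,\qquad l\cdot(b_1\cdots b_n)=(ql)\,b_1\cdots b_n+(\text{terms of degree}\le n).\tag{10}$$
So there is a module map $\varphi:Q\to C$ with $\varphi(1)=1$.

*The map $\varphi$ is a coalgebra morphism.* Both $\Delta\varphi$ and $(\varphi\otimes\varphi)\Delta$ are module maps sending $1$ to $1\otimes1$, so they agree. The same argument applies to the counits.

*The map $\varphi$ is bijective.* Let $Q_n$ be the $R$-span of the classes of products of at most $n$ sections of $L$. Modulo $Q_{n-1}$, the class of $l_1\cdots l_n$ is symmetric and $R$-multilinear, by the relations $lm-ml=[l,m]$ and $lf-fl=\rho(l)f$ for $f\in R$. It vanishes if a factor lies in $\Gamma(A)$, since that factor can be moved to the right end. We therefore have a surjection
$$\Gamma(S^nB)\longrightarrow Q_n/Q_{n-1},\qquad (ql_1)\cdots(ql_n)\longmapsto[l_1\cdots l_n].$$
By (10), following it by $\operatorname{gr}_n\varphi$ gives the identity of $\Gamma(S^nB)$. Hence both maps are bijective, and $\varphi$ is a filtered isomorphism.

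The coalgebra $Q$ and its $A$-action involve no choices. If $\tilde\varphi$ comes from another choice of $(j,\nabla)$, then $\tilde\varphi\varphi^{-1}$ is an isomorphism between the two Kapranov structures. This proves (b).

### 4.3. Part (c)

Under the hypotheses of (c), we first show that
$$D_b=\nabla_b-\partial_b\qquad(b\in\Gamma(B)).\tag{11}$$
Let $h:V\to\mathfrak g$ be the $\mathcal O$-linear map with $h\partial_b=\hat b$. Define $\delta:V\to V$ by $\delta v=\sum x^i[\nabla_{e_i},v]$. The Leibniz rule gives
$$Nv=hv-\delta v.$$

Flatness gives $[\hat b,\hat e_i]=\widehat{[b,e_i]}$. Using $\nabla_b(\sum x^i\otimes e_i)=0$ and then the vanishing of torsion, we find
$$N\hat b=\sum x^i\big(\widehat{[b,e_i]}-\widehat{\nabla_be_i}\big)=-\sum x^i\,\widehat{\nabla_{e_i}b}=-h\delta\partial_b.$$
Since $N(fu)=fNu-Z(f)u$ and $\delta(fv)=f\delta v+Z(f)v$, it follows that $Nhv=-h\delta v$ for all $v\in V$.

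Exponentiating these two formulas for $N$ gives
$$e^Nv=e^{-\delta}v+he^{-\delta}v,\qquad e^Nhv=he^{-\delta}v.$$
Thus $e^N(hv-v)\in V\subset\ker\theta$, so $hv-v\in H$. Taking $v=\partial_b$ proves (11).

In particular, $r_k(b)=0$ for all $k\ge 2$. The weight $k-1$ part of $[D_b,D_a]=D_{[b,a]}$ therefore reads
$$[\partial_b,r_{k+1}(a)]=[\nabla_b,r_k(a)]-r_k(\mathrm{pr}_A[b,a]).$$
At $x$, the left side equals $\frac1{k!}\boldsymbol R_{k+1}(a;b,x,\dots,x)$ and the right side equals $\frac1{k!}(\partial^\nabla\boldsymbol R_k)(a;b,x,\dots,x)$. Polarizing in $x$ proves (c).

### 4.4. The multibrackets

It remains to translate (3) into the language of $L_\infty[1]$ algebras. For $I\subset\{1,\dots,n\}$, write $b_I=\prod_{i\in I}b_i$ and $\partial_I=\prod_{i\in I}\partial_{b_i}$. For $v\in V$, the Leibniz rule gives
$$\langle b_1\cdots b_n,v(f)\rangle=\sum_I\big\langle(\partial_Iv)(0)\,b_{I^c},\,f\big\rangle.\tag{12}$$
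The transpose of (3) is therefore
$$a\cdot(b_1\cdots b_n)=\nabla_a(b_1\cdots b_n)-\sum_{|I|\ge2}\boldsymbol R_{|I|}(a;b_I)\,b_{I^c}.$$

On $\Gamma(\wedge^\bullet A^*\otimes B)$, let $\lambda_1$ be the Chevalley–Eilenberg differential of the Bott action. For $k\ge2$, put
$$\lambda_k(\xi_1\otimes b_1,\dots,\xi_k\otimes b_k)=-(-1)^{|\xi_1|+\dots+|\xi_k|}\,\xi_1\wedge\dots\wedge\xi_k\wedge\boldsymbol R_k(b_1,\dots,b_k).\tag{13}$$
These maps have degree one, are graded symmetric, and are $\Gamma(\wedge^\bullet A^*)$-multilinear.

Let $d$ be the Chevalley–Eilenberg differential of the $A$-module $C$. For homogeneous $w_1,\dots,w_n\in\Gamma(\wedge^\bullet A^*\otimes B)$, the formula for the transposed action gives
$$d(w_1\cdots w_n)=\sum_{I\ne\emptyset}\varepsilon(I)\,\lambda_{|I|}(w_I)\,w_{I^c},$$
where $\varepsilon(I)$ is the Koszul sign. The component of $d^2(w_1\cdots w_n)=0$ in $\Gamma(\wedge^\bullet A^*\otimes B)$ is
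$$\sum_{I\ne\emptyset}\varepsilon(I)\,\lambda_{n-|I|+1}\big(\lambda_{|I|}(w_I),w_{I^c}\big)=0.$$
This is the generalized Jacobi identity, and the proof is complete. ∎

## 5. Comparison with the original construction

The following remarks are not used in the proof.

**The tensors coincide with those of [1].** The Euler field $E=\sum x^i\partial_{e_i}$ satisfies $NE=Z$, and $NZ=0$. Hence $Z-E=-e^{-N}E$ lies in $H$. Elements of $H$ are determined by their first entries, so $\sum x^iD_{je_i}=Z-E$ as derivations.

The vertical fields $X_b=D_{jb}-\nabla_{jb}+\partial_b$ thus satisfy $\sum x^iX_{e_i}=0$. Evaluating each homogeneous part at $x=b$ gives $(\partial_b^kX_b)(0)=0$ for all $k$. By (2) and (12),
$$jb\cdot b^n=b^{n+1}+\nabla_{jb}(b^n).$$
Applying $\varphi^{-1}$ yields the recursion that characterizes the PBW map in [1, §2]. So $\varphi^{-1}=\mathrm{PBW}$, and for the same $(j,\nabla)$ formula (7) computes exactly the action constructed there.

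**Signs.** We follow the convention $D=d_A+\boldsymbol R$, with $\boldsymbol R$ acting as a vector field. The leading minus sign in (13), which is not printed in [1], comes from transposition. Transporting the brackets along $-\mathrm{id}_B$ removes it and replaces $\boldsymbol R_k$ by $(-1)^k\boldsymbol R_k$. This leaves $\boldsymbol R_2$ unchanged. The recursion in (c) then holds with $\partial^\nabla$ carrying the Koszul sign for passing an $A$-form of degree one. The theorem therefore holds in either convention.

## References

1. C. Laurent-Gengoux, M. Stiénon, P. Xu, *Exponential map and $L_\infty$ algebra associated to a Lie pair*, C. R. Math. Acad. Sci. Paris 350 (2012), 817–821.
2. C. Laurent-Gengoux, M. Stiénon, P. Xu, *Poincaré–Birkhoff–Witt isomorphisms and Kapranov dg-manifolds*, Adv. Math. 387 (2021).
3. M. Stiénon, P. Xu, *Fedosov dg manifolds associated with Lie pairs*, Math. Ann. 378 (2020).
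4. Z. Chen, M. Stiénon, P. Xu, *From Atiyah classes to homotopy Leibniz algebras*, Comm. Math. Phys. 341 (2016).
5. M. Kapranov, *Rozansky–Witten invariants via Atiyah classes*, Compositio Math. 115 (1999).
6. G. Rinehart, *Differential forms on general commutative algebras*, Trans. Amer. Math. Soc. 108 (1963).
7. D. Calaque, *A PBW theorem for inclusions of (sheaves of) Lie algebroids*, Rend. Semin. Mat. Univ. Padova 131 (2014).
8. P. Higgins, K. Mackenzie, *Algebraic constructions in the category of Lie algebroids*, J. Algebra 129 (1990).
9. E. Martínez, *Lagrangian mechanics on Lie algebroids*, Acta Appl. Math. 67 (2001).
10. A. Cabrera, I. Mărcuț, M. A. Salazar, *On local integration of Lie brackets*, J. reine angew. Math. 760 (2020).
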